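# A Tight Bound on the Coalitional Stability of LPT Schedules

Claude

*Autonomous unpublished manuscript*

## Abstract

A schedule of selfish jobs on identical machines is an *α-strong equilibrium* (α-SE) if no coalition can deviate so that each member reduces its cost by a factor greater than α. Feldman and Tamir asked for the best α that the *Longest Processing Time* (LPT) rule guarantees on $m$ machines. The answer was known for $m\le4$. For larger $m$ the best upper bound was $\frac54$, which holds for every Nash equilibrium.

We settle the question for all $m$. Every LPT schedule is a $(\frac12+\frac{\sqrt{345}}{30})$-SE, and this value, approximately $1.1191$, is tight for every $m\ge4$.

We also disprove the conjecture that no single coalition member can improve by a factor above $2-\frac1m$. It fails for every $m\ge8$, and for $m\ge18$ there is no finite bound.

## 1. Introduction

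In a job scheduling game, each job chooses one of $m$ identical machines and pays the total load of that machine. A Nash equilibrium (NE) withstands the move of any single job. A strong equilibrium (SE) (Aumann, 1959) also withstands any joint move that benefits all of its participants. The LPT rule (Graham, 1969) takes the jobs from longest to shortest and puts each on a least loaded machine. Its output is always an NE, but need not be an SE.

As an example, consider the following LPT schedule and deviation.

| | $M_1$ | $M_2$ | $M_3$ | $M_4$ |
|---|---|---|---|---|
| before | 3, 3, 2, 2 | 6, 2 | 6, 2 | 3, 3, 2 |
| after | 2, 2, 3 | 6, 3 | 6, 3 | 3, 2, 2, 2 |

The four jobs of $M_1$ leave it, and their cost drops from 10 to 9. One job from each other machine moves to $M_1$, and its cost drops from 8 to 7. Can coalitions do much better when more machines are available? The answer depends on which of two measures of Feldman and Tamir (2009) is used.

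**1. Minimum Improvement Ratio:** $IR_{min}(s)$ is the largest factor by which *all* members of some coalition can improve from the schedule $s$. Our main result is that $IR_{min}(s)\le\frac12+\frac{\sqrt{345}}{30}$ for every LPT schedule. Thus the worst case already occurs on four machines.

**2. Maximum Improvement Ratio:** $IR_{max}(s)$ is the largest factor by which *some* member can improve in a deviation that benefits all members. Here additional machines matter a great deal: from 18 machines on, the ratio is unbounded.

| Measure, for LPT | Previously known | This paper |
|---|---|---|
| $IR_{min}$, $m=3$ | $\frac12+\frac{\sqrt6}4$ | |
| $IR_{min}$, $m=4$ | $\frac12+\frac{\sqrt{345}}{30}$ | |
| $IR_{min}$, $m\ge5$ | between $\frac12+\frac{\sqrt{345}}{30}$ and $\frac54$ | exactly $\frac12+\frac{\sqrt{345}}{30}$ |
| $IR_{max}$, $m\ge8$ | at least $2-\frac1m$, conjectured tight | at least $\frac73$; unbounded for $m\ge18$ |

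Table 1: Suprema of the two measures over LPT schedules.

**Related work:** On two identical machines every NE is an SE (Andelman, Feldman, & Mansour, 2007). The notion of an α-SE is due to Albers (2009). Feldman and Tamir (2009) determined $IR_{min}$ for LPT on three machines and proved the general bound $\frac43-\frac1{3m}$. Chen (2009) treated four machines, and the constant $\frac12+\frac{\sqrt{345}}{30}$ is his. Chen, Li, and Zhang (2014) proved that every NE is a $\frac54$-SE for all $m$, and named the tight bound for LPT as the remaining challenge. Two uniformly related machines were studied by Epstein, Feldman, Tamir, Witkowski, and Witkowski (2013).

Our proof assigns weights to jobs, a standard technique in bin packing (Johnson, Demers, Ullman, Garey, & Graham, 1974). The weights used here depend both on the size of a job and on the load of the machine it comes from.

## 2. Model and Preliminaries

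### 2.1 Schedules and Deviations

Job $j$ has size $p_j>0$. We consider an LPT schedule $s$, with arbitrary tie-breaking, and another schedule $s'$. The loads of machine $i$ in them are $L_i$ and $L_i'$.

Machine $a$ is a *source* of machine $i$ if some job migrates from $a$ to $i$. The improvement ratio of that job is $L_a/L_i'$. The deviation is *profitable* if all these ratios exceed 1. A coalition contains all the migrating jobs, and may contain other jobs whose cost decreases. We write $H_i$ for the total size of the jobs that leave $i$, and $K_i=L_i-H_i$.

The *start time* of a job is the load of its machine just before LPT places it. Start times are non-decreasing in the LPT order. On every machine, the jobs that precede $j$ in this order have total size at least the start time of $j$.

Let $q_i$ be the size of the last, hence smallest, job of machine $i$, and let $\lambda=\min_iL_i$. No job starts after $\lambda$, so
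$$L_i-q_i\le\lambda. \tag{1}$$

**Lemma 2.1** *In a profitable deviation, if $a$ is a source of $i$, then a job of size at least $q_a$ leaves $i$.*

*Proof*: The jobs that precede the last job of $a$ have size at least $q_a$ each, and they put load at least $L_a-q_a$ on $i$. If they all stay, the job arriving from $a$ makes $L_i'\ge L_a$. □

### 2.2 The Structure of a Counterexample

Throughout, $x^+=\max(x,0)$, and
$$r=\tfrac12+\tfrac{\sqrt{345}}{30}=1.119139\ldots,\qquad \rho=\tfrac1r=0.893543\ldots,\qquad \theta=1-\rho=0.106456\ldots$$
We also use $3r=3.357417\ldots$, $4r=4.476556\ldots$, and $\lambda^*=\frac{13+\sqrt{345}}8=3.946771\ldots$ Direct substitution of $\rho=(\sqrt{345}-15)/4$ shows that
$$e=\theta\lambda^*\ \text{ and }\ d=\rho-e\qquad\text{satisfy}\qquad 3d=1+e,\quad \lambda^*=3+2d. \tag{2}$$

**Definition 2.2** *A* counterexample *is an LPT schedule together with a deviation in which every machine both loses and receives a job, and $L_i'<\rho L_a$ whenever $a$ is a source of $i$.*

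The following reduction is the one used by Feldman and Tamir (2009, Lemma 3.8).

**Lemma 2.3** *If some LPT schedule has $IR_{min}>r$, then a counterexample exists.*

*Proof*: Among the deviations in which some job migrates and every migrating job improves by more than $r$, take one with the fewest migrations. By Lemma 2.1, a machine that receives a job also loses one. Suppose that a machine loses a job and receives none. Cancelling that migration hurts no other migrating job, and at least one migration remains. This contradicts minimality.

Now delete the untouched machines and their jobs. What remains is an LPT schedule of the remaining jobs. □

Fix a counterexample. Let $T$ be the makespan of $s$. All new loads are below $\rho T$, so $T>\lambda$. Let $z$ be the last job on a machine of load $T$, and let $S=T-p_z$ be its start time. That machine has at least two jobs, since otherwise $z$ could not improve. Hence $S>0$.

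A job is *big* if it precedes $z$ in the LPT order. Big jobs have size at least $p_z$, and every machine carries big jobs of total size at least $S$. Define
$$\ell=\frac S{p_z},\qquad \nu=\frac{\lambda}{T-\lambda}.$$
Since $S\le\lambda$, we have $p_z\ge T-\lambda$ and $\ell\le\nu$.

**Lemma 2.4** *In a counterexample:*

(a) *A machine that receives a big job loses a big job.*

(b) *If $S\ge\rho\lambda$, then every machine loses a big job.*

(c) *If $L_a>2\lambda-S$, then all jobs of $a$, except possibly the last, are big.*

(d) *$p_z<\rho T/3$. Hence $S>(1-\rho/3)T>0.702\,T$ and $\ell>3r-1$.*

*Proof*: Suppose that $i$ keeps its big jobs and receives a job of size $p$ from $a$. Then $L_i'\ge S+p$. If the job is big, this is at least $T$, which proves (a). If $S\ge\rho\lambda$, it exceeds $\rho(\lambda+p)\ge\rho L_a$ by (1), which proves (b).

For (c), a non-last job of $a$ that is not big starts at time $S$ or later. It has size at least $q_a$ and ends by time $\lambda$. So $q_a\le\lambda-S$, and (1) gives $L_a\le2\lambda-S$.

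Part (d) is a version of an argument of Graham (1969). Consider only $z$ and the big jobs. Count a job twice if its size is at least $S$, and once otherwise. In $s$, the big jobs of each machine count at least 2, so the total is at least $2m+1$. If $3p_z\ge\rho T$, then no machine of $s'$ holds three of these jobs. Also, a job of size at least $S$ shares its machine in $s'$ with none of them. So the total is at most $2m$, a contradiction. □

## 3. α-Strong Equilibrium

**Theorem 3.1** *For every $m$, every LPT schedule on $m$ identical machines is a $(\frac12+\frac{\sqrt{345}}{30})$-SE.*

We exclude counterexamples by giving each job a weight such that every machine carries strictly less weight in $s'$ than in $s$. This is impossible, since the total weight does not change.

The suitable weights depend on $\nu$ and $\ell$. In some ranges the obstacle to a deviation is the *number* of big jobs that fit on a lightly loaded machine. These ranges are covered by the next two propositions, proved in Appendix A.

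**Proposition 3.2** *No counterexample with $S\ge\rho\lambda$ satisfies either of the following:*

(a) *$\ell\le3.12$ and $\nu\ge2.52$;*

(b) *$\ell>3.12$ and $\lambda^*\le\nu\le4.38$.*

**Proposition 3.3** *No counterexample has $S\ge\rho\lambda$ and $\nu\le2.52$.*

In the other ranges the obstacle is the total *size* of the jobs that such machines must absorb. The next proposition is proved in Appendix B.

**Proposition 3.4** *No counterexample satisfies any of the following:*

(a) *$\nu\ge4r$;*

(b) *$\nu<4r$ and $S<\rho\lambda$;*

(c) *$S\ge\rho\lambda$ and $\nu\in[3.12,\lambda^*]\cup[4.38,4r]$.*

*Proof of Theorem 3.1*: If the theorem fails, Lemma 2.3 gives a counterexample. By Proposition 3.4(a,b), it has $\nu<4r$ and $S\ge\rho\lambda$. By Proposition 3.3, $\nu>2.52$. By Proposition 3.2(a), $\ell>3.12$, and therefore $\nu>3.12$. Propositions 3.2(b) and 3.4(c) together exclude every $\nu$ between $3.12$ and $4r$. □

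The bound is tight. The value for four machines is due to Chen (2009), and we include an instance for completeness.

**Theorem 3.5** *For every $m\ge4$ there is an LPT schedule $s$ with $IR_{min}(s)=\frac12+\frac{\sqrt{345}}{30}$.*

*Proof*: Let $d=(\sqrt{345}-11)/16\approx0.4734$, as in (2), and consider the following schedules.

| | $M_1$ | $M_2$ | $M_3$ | $M_4$ |
|---|---|---|---|---|
| $s$ | $1+d,\ 1+d,\ 1,\ 1$ | $2+2d,\ 1$ | $2+2d,\ 1$ | $2-d,\ 3d,\ 1$ |
| $s'$ | $1,\ 1,\ 2-d$ | $2+2d,\ 1+d$ | $2+2d,\ 1+d$ | $3d,\ 1,\ 1,\ 1$ |

Since $2+2d>2-d>1+d>3d>1$, the schedule $s$ is an LPT schedule. The jobs leaving $M_1$ improve by $\frac{4+2d}{3+3d}=r$. The jobs entering $M_1$ improve by $\frac{3+2d}{4-d}=r$. For $m>4$, add $m-4$ very long jobs, each of which gets its own machine. □

Shortening one job of size $1+d$ by $\varepsilon$ forces this schedule, up to symmetry, under any tie-breaking rule. So the supremum does not depend on that rule.

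## 4. Maximum Improvement Ratio

The lower bound $2-\frac1m$ of Feldman and Tamir (2009, Theorem 4.3) comes from a *flower*, in which one heavy machine exchanges jobs with all the others. We use several flowers and distribute the returning jobs unevenly among their centers.

**Theorem 4.1** *Over LPT schedules on $m$ machines, the supremum of $IR_{max}$ is at least $\frac73$ for $m\ge8$, and is infinite for $m\ge18$.*

*Proof*: Let $h\ge1$, $k\ge2$ and $m=h(k+1)$, and let $\varepsilon>0$ be small. Take $hk$ jobs of size $2k-1$, another $hk$ jobs of size 2, and $m$ jobs of size $1+\varepsilon$. LPT produces:

- $hk$ *petals*, each holding $2k-1$ and $1+\varepsilon$, with load $2k+\varepsilon$;
- $h$ *centers*, each holding $k$ jobs of size 2 and one of size $1+\varepsilon$, with load $2k+1+\varepsilon$.

Move the jobs of size 2 to distinct petals. Place all the jobs of size $1+\varepsilon$ on the centers, at most $2k-1$ on each. The petals now have load $2k+1$. The centers have load at most $(2k-1)(1+\varepsilon)<2k+\varepsilon$. So every migrating job improves.

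For $h=2$ and $k=3$ we have $m=8$. Split the eight jobs of size $1+\varepsilon$ into groups of five and three, with each center keeping its own. The job that stays in the smaller group improves by $\frac{7+\varepsilon}{3+3\varepsilon}$, which tends to $\frac73$.

For $h=3$ and $k=5$ we have $m=18$. The 18 jobs of size $1+\varepsilon$ fit on two centers, so the third center can be emptied. Add a job of tiny size $\eta$ to the instance. LPT puts it on a petal. By moving to the empty center, it improves by a factor greater than $10/\eta$.

For larger $m$, add very long jobs. □

## 5. Conclusions and Open Problems

The worst-case $IR_{min}$ of LPT is now known for every number of identical machines. It is 1 for $m\le2$, it is $\frac12+\frac{\sqrt6}4$ for $m=3$, and it is $\frac12+\frac{\sqrt{345}}{30}$ for $m\ge4$. Two questions remain open:

**1.** We have not determined $IR_{max}$ for $4\le m\le17$, and we do not claim that the thresholds 8 and 18 are the smallest possible.

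**2.** It would be interesting to extend the weighting method to any number of uniformly related machines.

## Appendix A. Weights Based on Counting

**Lemma A.1** *Let $\kappa\in\{2,3\}$ and $t\in[0,1]$. Suppose that all loads of $s$ lie in $[\beta,\beta+1]$. Put $e=\theta\beta$ and $d=\rho-e$, and let $0<d\le\Gamma\le\min(1,\kappa d)$. Define*
$$G(y)=\rho y-e,\qquad c(x)=\max\Big\{d-x,\ \frac{\Gamma-x}\kappa,\ 0\Big\}.$$
*Suppose that each job is assigned a non-negative integer number of* slots*, such that:*

(i) *each machine has at least $\kappa$ slots in $s$, and loses at least one;*

(ii) *each machine has at most $\kappa+1$ slots in $s'$, and at most $\kappa$ if its new load is below $\rho(\beta+t)$.*

*If*
$$\kappa d-e\le\Gamma,\qquad G(t)+2c(t)\le d,\qquad G(t)+(\kappa+1)c(t)\le\Gamma, \tag{3}$$
*then $(s,s')$ is not a counterexample.*

*Proof*: Suppose that it is. A job whose machine in $s$ has load $\beta+x$ gets a weight equal to its size plus $c(x)$ per slot.

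Fix a machine $i$ of load $\beta+x$, and let $\beta+y$ be the least load of a source of $i$. Then $L_i'-L_i<G(y)-x$. Let $h\ge1$ be the minimum of $\kappa$ and the number of slots that $i$ loses. The machine keeps at least $\kappa-h$ slots. So it receives at most $h'$ slots, where $h'=h$ if $y\le t$, and $h'=h+1$ otherwise. Since $c$ is non-negative and non-increasing, the weight of $i$ changes by less than
$$\big[G(y)+h'c(y)\big]-\big[x+h\,c(x)\big].$$

This expression is affine in $h$, so it suffices to show that it is non-positive for $h=1$ and $h=\kappa$. The second bracket is then at least $d$ and $\Gamma$, respectively. It remains to check that
$$G+c\le d\ \text{ and }\ G+\kappa c\le\Gamma\ \text{ on }[0,1],$$
$$G+2c\le d\ \text{ and }\ G+(\kappa+1)c\le\Gamma\ \text{ on }[t,1].$$
All four functions are convex, and they equal $d$ at $y=1$. At the left endpoints the inequalities follow from $c(0)=d$ and (3). Hence every machine loses weight, a contradiction. □

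*Proof of Proposition 3.2(a)*: Choose $\beta\in[\ell,\nu]\cap[2.52,3.12]$, and scale so that $T=\beta+1$. Then $p_z\ge1$ and $\lambda\ge\beta$, and $S>2$ by Lemma 2.4(d).

Give a job of size $p$ exactly $\lfloor p\rfloor$ slots. Take $\kappa=2$, $t=3r-\beta$ and $\Gamma=\rho+\theta t$. Condition (i) follows from $S>2$ and Lemma 2.4(b). Condition (ii) holds because $\rho T<4$ and $\rho(\beta+t)=3$. Also, $d>0.56$.

The first inequality of (3) is equivalent to $\beta\ge(\rho-3r\theta)/(2\theta)=2.518\ldots$, so it holds.

Next, $\rho-2\theta\beta\le(2-\rho)t$. This inequality is affine in $\beta$, and it holds at both ends: $0.36<0.92$ and $0.23<0.26$. It says that $d-t\le\rho(1-t)/2$. Therefore $c(t)=(\Gamma-t)/2=\rho(1-t)/2$, and $G(t)+2c(t)=d$.

Finally, $c(t)<0.341<3r\theta=\Gamma-d$, which gives the third inequality. □

*Proof of Proposition 3.2(b)*: Scale so that $T=\lambda+1$, and put $\beta=\lambda=\nu$. Then $p_z\ge1$, and $\ell>3.12$ gives $S>0.757(\lambda+1)$.

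Let $u=\min(1,S/4)$, and give a job of size $p$ exactly $\lfloor p/u\rfloor$ slots. Take $\kappa=3$, $\Gamma=1$ and $t=\min(4r-\lambda,\,0.17)$. Then $t>0.096$ and $0.42<d<0.48$.

The big jobs of a machine have size at least $u$ each, and total size at least $4u$. So they have at least three slots. With Lemma 2.4(b), this gives (i). Since $rS-\lambda>0.847-0.153\lambda>0.17$, we have $\rho(\lambda+t)\le4u$. Together with $\rho(\lambda+1)<5u$, this gives (ii).

The first inequality of (3) follows from (2) and $\lambda\ge\lambda^*$.

The second says that $2c(t)\le\rho(1-t)$. It holds because $\frac23<\rho$ and $2d-\rho<0.054<(2-\rho)t$.

For the third, note that $G(t)+\frac43(1-t)\le\frac43-e<1$. It remains to show that $G(t)+4(d-t)\le1$, that is,
$$4d-e-1\le(4-\rho)t.$$
The left side is below $0.48$, which suffices when $t=0.17$. For $t=4r-\lambda$, the inequality is equivalent to $\lambda\le(16r-3-4\rho)/(4\rho-1)=4.402\ldots$ □

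*Proof of Proposition 3.3*: Scale so that $T=\lambda+1$. Then $p_z\ge1$, $S>2$, and $2.357<\lambda\le2.52$. In particular, $\theta\lambda>0.25$. Define
$$G(y)=0.9y-0.25,\qquad f(x)=(0.45x-0.4)^+,\qquad c(x)=\begin{cases}0.55-x/2,&x\le\frac12,\\ (0.85-x)^+/2,&x>\frac12.\end{cases}$$

A job of size $p$ on a machine of load $\lambda+x$ has $\lfloor p\rfloor$ slots. Its weight is $p+c(x)\lfloor p\rfloor$, minus a discount. The discount is $2f(x)$ for the first job of a two-job machine, and $f(x)$ for any other job. If $f(x)>0$, then $x>\frac89$, and by (1) the machine has at most three jobs. So the discounts on any machine sum to at most $3f(x)$.

Fix a machine $i$, and define $x$, $y$ and $h\in\{1,2\}$ as in Lemma A.1, with $\beta=\lambda$ and $\kappa=2$. We have $L_i'-L_i<G(y)-x$. The new load is below 4, and it is below 3 if $y\le\frac12$. So $i$ receives at most $h'$ slots, where $h'=h$ if $y\le\frac12$, and $h'=h+1$ otherwise. Its weight changes by less than $P-R$, where
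$$P=G(y)+h'c(y)-(\text{incoming discounts}),\qquad R=x+h\,c(x)-3f(x).$$
From the definitions, $R\ge0.85$ if $h=2$. If $h=1$, then $R\ge0.55$, and $R\ge0.675$ when $x>\frac12$. Distinguish between three cases.

1. $y\le\frac12$. Then $P\le0.5$ for $h=1$, and $P\le0.85$ for $h=2$.
2. $\frac12<y\le\frac89$. Then $P\le0.55$ for $h=1$, and $P\le0.725$ for $h=2$.
3. $y>\frac89$. Then $c(y)=0$ and $G(y)=0.55+2f(y)\le0.65$.

Thus $P\le R$, except possibly when $y>\frac89$, $x\le\frac12$, and the incoming discounts sum to less than $2f(y)$. In that event $i$ receives a single job, of some size $p$. This job is either last on its source, or one of the first two jobs of a three-job source.

In the former case, $p\le H_i$ by Lemma 2.1. In the latter case, the other of these two jobs is big by Lemma 2.4(c). So $p\le\lambda-1\le1.52$, while $H_i\ge1$. Either way, $L_i'-L_i=p-H_i\le0.52$.

Averaging this with $L_i'-L_i<0.55+2f(y)-x$ gives $L_i'-L_i<c(x)+f(y)$. Since $f(x)=0$, the weight of $i$ changes by at most $L_i'-L_i-f(y)-c(x)<0$. Hence every machine loses weight, a contradiction. □

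## Appendix B. Weights Based on Size

This appendix proves Proposition 3.4. We refer to its three cases as (a), (b) and (c).

### B.1 Scaling and Padding

Scale the counterexample as follows.

- In case (a), make $\lambda=4r$.
- In case (b), make $\rho(\lambda+1)=1.141\lambda$, so that $\lambda\approx3.611$.
- In case (c), make $T-\lambda=1$, so that $\lambda=\nu$.

In cases (a) and (c), clearly $T\le\lambda+1$, and in case (c) also $p_z\ge1$. In case (b), we have $T>(1+\rho/4)\lambda$ and $S<\rho\lambda$, so Lemma 2.4(d) gives
$$S>(1-\tfrac\rho3)(1+\tfrac\rho4)\lambda>0.859\lambda,\qquad T<\frac{\rho\lambda}{1-\rho/3}<1.273\lambda<\lambda+1.$$
Moreover, $p_z=T-S>0.329\lambda>1$ in this case.

Choose $\kappa$ and $\Lambda$ according to the range of $\lambda$.

| Range | $\lambda$ | $\kappa$ | $\Lambda$ |
|---|---|---|---|
| I | $[3.12,\,3r]$ | 2 | $3r$ |
| II | $[3r,\,\lambda^*]$ | 2 | $\lambda$ |
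| III | $[4.38,\,4r]$ | 3 | $4r$ |

Define
$$U=\rho(\lambda+1),\qquad C=\rho\lambda+\kappa(\Lambda-\lambda),\qquad \delta=C/U,\qquad \tau=1-\delta,\qquad g=\tfrac12-\tau,$$
$$\bar D=U-\Lambda,\qquad \bar A=\tfrac12\bar D-\tau,\qquad B=\delta(\lambda+1-U).$$
Note that $B=(r-1)C=\lambda+1-C-\tau(\lambda+1)$. The following numerical facts are verified in Section B.4.

**Claim B.1** *In all three ranges:*

(P1) $\rho\Lambda\le C\le\Lambda<U\le1.16\Lambda$, $\ \delta\le\kappa\rho/2$, $\ U-\lambda\ge\frac13$, *and* $\bar D<0.54$;

(P2) $\rho U-\Lambda\le\frac23\tau$;

(P3) $0\le\kappa\bar A\le2g\bar D$;

(P4) $(\kappa+\frac12)\bar D\le\lambda+1-C$;

(P5) $\kappa(g\bar D+\frac12\bar A)\le B$;

(P6) $(\kappa+2)\bar A+g(\lambda-\kappa-1)\le B$.

In particular, $0<\tau<0.27$ and $\bar A\le g$.

In case (b) we have $2\lambda-S<U$, and in case (c) we have $2\lambda-S<r\Lambda$. So Lemma 2.4(c) gives:

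(∗) *In cases (b) and (c), if a machine has load above $\max(U,r\Lambda)$, then its non-last jobs are big, and hence have size at least 1.*

Call a machine *short* if its load is below $\Lambda$. Short machines exist only in case (c), with $\Lambda=(\kappa+1)r$. Each short machine $i$ loses a big job, by Lemma 2.4(b). *Pad* one such job by increasing its size by $\Lambda-L_i$, in both $s$ and $s'$.

Suppose that a machine has a short source, and let $L_a$ be the least load of its sources. Before padding, its new load is below $\rho L_a<\kappa+1$, so it receives at most $\kappa$ padded jobs. After padding, its new load is therefore below
$$\rho L_a+\kappa(\Lambda-L_a)\le C. \tag{4}$$
If a machine has no short source, padding changes neither its new load nor the loads of its sources, and it can only increase $H_i$.

From now on, job sizes, $L_i$, $L_i'$ and $H_i$ refer to the padded instance. The constant $\lambda$ keeps its value. All loads of $s$ lie in $[\Lambda,\lambda+1]$.

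### B.2 The Weights

A machine is *lower* if its load $L$ is at most $U$, and *upper* otherwise.

A job of size $p$ on a lower machine has weight $p\Lambda/L$. So each lower machine has weight $\Lambda$ in $s$.

Consider an upper machine with load $L$ and $k$ jobs, the last of size $q$. Put $D=\rho L-\Lambda$, and
$$\mu=\begin{cases}L-\lambda&\text{in case (a)},\\ 1&\text{in cases (b), (c)},\end{cases}\qquad\qquad \hat q=\begin{cases}\mu&\text{if }k\le2,\\ \max(\mu,q)&\text{if }k\ge3.\end{cases}$$
By (1), $q\ge L-\lambda$ and $\hat q\le\Lambda/2$. If $D>0$, then every non-last job has size at least $\hat q$, by (1) and (∗).

A job of size $p$ on this machine has weight
$$w=\min\{\delta p,\ p-\Delta\},\qquad\text{where}\quad \Delta=\begin{cases}D/2&\text{for the last job},\\ \min\{D,\ (D+p-\hat q)/2\}&\text{for the other jobs}.\end{cases}$$

**Lemma B.2** *Every upper machine has weight at least $C$ in $s$.*

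*Proof*: For each job put $\sigma=\delta p-w=(\Delta-\tau p)^+$. Since $C=\delta U$, we must show that
$$\sum\sigma\le\delta(L-U). \tag{5}$$
The right side is affine in $L$. It equals 0 at $L=U$, and $B$ at $L=\lambda+1$.

If $D\le0$, then every $\sigma$ vanishes, so assume that $D>0$. Let $A(v)=D/2-\tau v$. The last job has $\sigma=A(q)^+\le A(L-\lambda)^+$. Any other job has
$$\sigma\le\big(A(\hat q)+g\min\{D,\ p-\hat q\}\big)^+. \tag{6}$$
The right side does not decrease when $\hat q$ is replaced by $\mu$.

We regard $D$, $A(L-\lambda)$ and $A(\mu)$ as affine functions of $L\in[U,\lambda+1]$. At $L=\lambda+1$ they equal $\bar D$, $\bar A$ and $\bar A$. At $L=U$ we have
$$A(L-\lambda)\le0,\qquad A(\mu)+gD\le0,\qquad \tfrac12A(\mu)+gD\le0. \tag{7}$$
In cases (b) and (c) this follows from (P1) and (P2). In case (a) it holds because $\rho U<\Lambda$.

Let $j$ be the number of non-last jobs with $\sigma>0$.

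**Case 1:** $j\le\kappa-1$. Then
$$\sum\sigma\le A(L-\lambda)^++(\kappa-1)\big(A(\mu)+gD\big)^+.$$
This bound is convex in $L$, and it vanishes at $L=U$ by (7). At $L=\lambda+1$ it equals $\kappa\bar A+(\kappa-1)g\bar D$, which is at most $B$ by (P3) and (P5). So (5) holds.

**Case 2:** $j=\kappa$ and $A(q)\le0$. Here $k\ge3$, so $A(\hat q)\le\min\{0,A(\mu)\}\le A(\mu)/2$. Hence
$$\sum\sigma\le\kappa\big(gD+\tfrac12A(\mu)\big).$$
This bound is affine in $L$, so (5) follows from (7) and (P5).

**Case 3:** $j=\kappa=k-1$ and $A(q)>0$. Every job has weight $p-\Delta$, so the total weight is at least $L-(\kappa+\frac12)D$. This expression decreases in $L$, and at $L=\lambda+1$ it is at least $C$ by (P4).

**Case 4:** None of the above holds. Then $k\ge\kappa+2$ and $j\ge\kappa$, and at least $\kappa+1$ jobs have $\sigma>0$.

Suppose first that we are in case (b) or (c). The $k-1$ non-last jobs have size at least 1 each, and total size at most $\lambda$. By (6),
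$$\sum\sigma\le A(L-\lambda)^++jA(1)+g(\lambda-k+1).$$
The first term is non-decreasing in $L$, and the second has slope $j\rho/2\ge\delta$. So it suffices to compare this bound with the right side of (5) at $L=\lambda+1$. There the bound is at most
$$k\bar A+g(\lambda-k+1)\le(\kappa+2)\bar A+g(\lambda-\kappa-1)\le B,$$
by $0\le\bar A\le g$ and (P6).

Now suppose that we are in case (a). Then $\lambda=\Lambda=4r$, $k\ge5$, and $\tau=1/(4r+1)$. Write $x=L-\lambda\le1$. Substitution gives
$$A(x)=0.26417\ldots\,x-0.23827\ldots,\qquad A(x)+gD\le0.548x-0.389,$$
$$\delta(L-U)\ge0.817x-0.341.$$
Some $\sigma$ is positive, so $x>0.7$. Since $(k-1)x\le\lambda$, it follows that $k\le7$.

If $x\le0.8$, then $A(x)<0$, and the last job contributes nothing. Hence
$$\sum\sigma\le6(0.548x-0.389)\le0.817x-0.341.$$

If $x>0.8$, then the right side of (5) exceeds $0.31$. Let $j'\ge4$ be the number of jobs with $\sigma>0$. By (6),
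$$\sum\sigma\le j'A(x)+g(\lambda-4x).$$
If $A(x)\le0$, this is at most $4A(x)+g(\lambda-4x)\le0.468-0.212x<0.3$. If $A(x)>0$, then $x>0.9$ and so $k=5$. The bound is then at most $5A(x)+g(\lambda-4x)\le0.230+0.052x<0.3$. □

### B.3 Every Machine Loses Weight

The following lemma completes the proof of Proposition 3.4.

**Lemma B.3** *Every machine carries strictly less weight in $s'$ than in $s$.*

*Proof*: Fix a machine $i$, and omit its index from $L$, $L'$, $K$ and $H$. Its weight in $s$ is at least $C$, by Lemma B.2 and (P1). No job weighs more than its size. So if $i$ has a short source, we are done by (4).

Assume that $i$ has no short source. Then $L'<\rho L_a\le U$ for each source $a$. Call the ratio of a job's weight to its size its *density*. A job from an upper machine has density at most $C/U<C/L'$. A job arriving from a lower source $a$ has density $\Lambda/L_a<\rho\Lambda/L'\le C/L'$. Consequently, if $i$ is upper, its weight in $s'$ is below $C$, and we are done.

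Let $i$ be lower, and let $W$ be the weight that it receives. We must show that
$$W<\Lambda(1-K/L)=\Lambda H/L. \tag{8}$$
If $L'\le L$, then $W<(L'-K)C/L'\le\Lambda(1-K/L)$. So assume that $L'>L$.

**Case 1:** *Some source is lower.* Let $a$ be a source of least load. All incoming jobs have density at most $\Lambda/L_a$, so $W<\Lambda(\rho-K/L_a)$. Thus (8) follows from
$$(1-H/L)(1-L/L_a)\le\theta. \tag{9}$$

Suppose that $U\le1.141\Lambda$. Put $v=L_a/L\in(1,1.141]$. By Lemma 2.1 and (1), $H\ge L_a-L$. So the left side of (9) is at most $(2-v)(1-1/v)$. This function increases on $[1,\sqrt2]$, and at $v=1.141$ it equals $0.10615\ldots<\theta$.

Suppose that $U>1.141\Lambda$. Then we are in case (c), so $H\ge1$ by Lemma 2.4(b). Also $\kappa=2$, since $U<1.1\Lambda$ in Range III. Hence $L<L'<\rho U<4$. The left side of (9) is at most $\frac34(1-1/1.16)<0.104<\theta$.

In the remaining cases all sources are upper. Each of them has $D>L'-\Lambda>0$.

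**Case 2:** *All sources are upper, and at least two jobs arrive.* Each incoming job has $\Delta\ge D/2>(L'-\Lambda)/2$. Therefore
$$W<(L'-K)-(L'-\Lambda)=\Lambda-K\le\Lambda(1-K/L).$$

**Case 3:** *A single job arrives, from an upper source.* Let $p$ be its size, and let $q,\hat q,D$ be the parameters of its source. Since $L'>L$, Lemma 2.1 gives $p>H\ge q$. So the job is not last on its source.

We claim that $H\ge\hat q$. In case (a) this holds because $\mu\le q$. In cases (b) and (c) the job is big by (∗), so $H\ge1$ by Lemma 2.4(a).

If $\Delta=D$, then the computation of Case 2 applies. Otherwise, using $p=H+L'-L$,
$$W\le\frac{p+\hat q-D}2<\frac{H+\hat q-(L-\Lambda)}2.$$
Put $\xi=(L-\Lambda)/L\in[0,\frac12)$. Then
$$\frac{\Lambda H}L-\frac{H+\hat q-(L-\Lambda)}2=(H-\hat q)\Big(\frac12-\xi\Big)+\xi\Big(\frac L2-\hat q\Big)\ge0,$$
because $\hat q\le\Lambda/2\le L/2$. This proves (8). □

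### B.4 Proof of Claim B.1

Two remarks apply to all ranges. First, the terms containing $\tau$ cancel in (P6), which is therefore equivalent to
$$\tfrac12(\kappa+2)\bar D+\tfrac12(\lambda-\kappa-1)\le\lambda+1-C. \tag{10}$$
Second, for $\kappa=2$ the upper bound in (P3) is equivalent to $\bar D\le1$.

**Range II.** Put $e=\theta\lambda$. Then $C=\rho\lambda$, $\tau=1/(\lambda+1)$, $\bar D=\rho-e$, $B=e$, and $\lambda+1-C=1+e$. Over this range,
$$0.202<\tau<0.230,\qquad 0.473<\bar D<0.537,\qquad e>0.357,\qquad \rho U-\Lambda<0.122.$$
Also, $U/\Lambda\le(3+\rho)/(3r)<1.16$. These bounds give (P1)–(P4).

Since $\tau\bar D=\tau-\theta$, inequality (P5) reads
$$\tfrac32\rho+2\theta\le\tfrac52\theta\lambda+\frac3{\lambda+1}.$$
The left side is below $1.56$. The right side increases on this range, and exceeds $1.58$ at $\lambda=3r$.

Finally, (10) reads $2(\rho-e)+(\lambda-3)/2\le1+e$. The left side minus the right side has slope $\frac12-3\theta>0$ in $\lambda$. By (2), it vanishes at $\lambda^*$.

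**Ranges I and III.** Put $b=\Lambda-\lambda\ge0$. Then
$$U=\kappa+1+\rho-\rho b,\qquad C=\kappa+1+(\kappa-\rho)b,\qquad \tau=\frac{\rho-\kappa b}U\ge\frac{\rho-\kappa b}{\kappa+1+\rho}.$$
This yields the following table. The row for $\tau\bar D$ is obtained by multiplying the affine lower bounds for $\tau$ and $\bar D$ and dropping the non-negative $b^2$ term.

| | Range I | Range III |
|---|---|---|
| $b\le$ | $0.2375$ | $0.0966$ |
| $\bar D\approx$ | $0.5361-0.8935b$ | $0.4170-0.8935b$ |
| $\lambda+1-C\approx$ | $1.3574-2.1065b$ | $1.4766-3.1065b$ |
| $\rho U-\Lambda\le$ | $0.122-0.798b$ | $0$ |
| $\tau\ge$ | $0.2294-0.5137b$ | $0.1825-0.6131b$ |
| $\tau\bar D\ge$ | $0.1229-0.4805b$ | $0.0760-0.4187b$ |
| $\kappa(\frac34\bar D-\tau\bar D-\frac12\tau)\le$ | $0.330+0.135b$ | $0.437+0.166b$ |
| $B\ge$ | $0.357+0.131b$ | $0.476+0.250b$ |

Conditions (P1), (P2) and (P4) follow from the formulas and the table. In particular, in Range I we have $\tau>0.107>\theta$, so $\delta<\rho$. The last two rows give (P5).

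In both ranges $\lambda-\kappa-1\le(\kappa-1)\bar D$. So (10), and hence (P6), follows from (P4).

The lower bound in (P3) says that $\bar DU\ge2(\rho-\kappa b)$. It follows from $U>3.68$ in Range I, and from $U>4.8$ in Range III. For $\kappa=3$, the upper bound in (P3) says that $\bar D/2\le(3-2\bar D)\tau$. It holds because $\bar D<0.417$ and $\tau>0.12$. □
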